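\documentclass[pre,onecolumn,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Eq}[1]{(\ref{eq:#1})}
\newcommand{\Sec}[1]{\S\ref{sec:#1}}
\newcommand{\App}[1]{Appendix~\ref{app:#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Exact Exponent and Persistent Fluctuations for Transport on Random Markov Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time decay of the survival probability for the Meiss-Ott Markov tree with random area and flux scalings, without approximating its master equation. Almost every realization has the same exponent $\gamma$, given by a variational formula that corrects the accepted one when bottlenecks dominate. When they do not, we find a sharp threshold in the strength of the disorder. Below it, fluctuations of the local exponent decay as a power of time. Above it, they survive the limit $t\to\infty$, and the power law acquires a logarithmic correction. Both behaviors occur for every $\gamma>1$, including $\gamma=1.57$.
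\end{abstract}

\maketitle

\section{Introduction}

Chaotic orbits of an area-preserving map linger near the hierarchy of islands that surrounds an elliptic point \cite{Meiss92}. In simulations, the probability to remain near such a hierarchy for a time $t$ behaves roughly as
\[
  P(t)\sim t^{-\gamma}.
\]
However, as Karney observed \cite{Karney83}, the local exponent
\begin{equation}\label{eq:Local}
  \gamma(t)=-\frac{d\ln P}{d\ln t}
\end{equation}
fluctuates strongly. Whether there is an asymptotic power law, and whether it is universal, are long-standing questions \cite{Meiss15}.

The standard model for this transport is the Markov tree of Meiss and Ott \cite{MeissOtt}, which is built on the turnstile fluxes of MacKay, Meiss, and Percival \cite{MMP}. Cristadoro and Ketzmerick \cite{CK} made its scaling factors random. They replaced the solution of the master equation by a sum of exponentials, one for each state, and obtained a variational formula for the exponent of this sum. They also argued that fluctuations vanish if the distributions are not too wide. Ceder and Agam \cite{CA} showed, to leading order in a small uncorrelated perturbation of the rates, that fluctuations of $\gamma(t)$ decay as a small power of $t$. They saw no such decay for an ensemble of maps, and speculated that strong, correlated disorder might prevent it by confining transport to a few branches.

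Alus, Fishman, and Meiss \cite{AFM} then measured the joint densities of the area and flux scalings for the H\'enon map. Their simulations of the resulting random tree are consistent with the value $\gamma\approx1.57$ seen in maps. They concluded that the exponent depends only on these densities, and left open whether its fluctuations persist at infinite time.

In this paper we prove that the exact master equation has an almost sure exponent, and we compute it (Theorem~\ref{thm:exp}). The formula contains a constraint that is absent from \cite{CK}; without it the answer can be wrong even under the hypotheses made there. For all ensembles in our class for which this constraint is inactive, we decide whether the fluctuations persist (Theorem~\ref{thm:fluct}). They do so precisely when an explicit average over the scaling densities is negative. This establishes, for the random-scaling tree, the scenario suggested in \cite{CA}, and locates its threshold.

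The transition is a relative of the freezing of directed polymers on trees \cite{DS}. For sums over a \emph{fixed generation} of a branching random walk, the logarithmic corrections are due to Hu and Shi \cite{HuShi} and to A\"id\'ekon and Shi \cite{AS}, and we borrow barrier methods from this literature \cite{Aidekon}. Our argument for weak disorder follows the renewal approach of Nerman \cite{Nerman}, which has been applied to spectra and heat flow on random fractals \cite{Fractals}. Here, all generations contribute at a given time, and they are coupled by the master equation.

We define the model and find its exponent in \Sec{Tree}. Fluctuations are treated in \Sec{Fluct}, and \Sec{Discussion} gives a practical criterion and examples. The appendices contain the cited results that we use and two estimates for the frozen phase.

\section{The Random Markov Tree}\label{sec:Tree}

We label states as in \cite{AFM}. A state $S$ has a parent $DS$ and daughters $S0$ (class) and $S1$ (level). The top state is $1$, and its parent $\varnothing$ is absorbing. The generation of $S$ is $|S|$, with $|1|=0$, and $R\preceq S$ means that $R$ is $S$ or one of its ancestors other than $\varnothing$. If $A_S$ is the area of $S$ and $\Phi_S$ is the flux between $S$ and $DS$, the transition rates are
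\[
  p_{S\to DS}=\frac{\Phi_S}{A_S}\equiv\frac1{\tau_S},\qquad p_{S\to Si}=\frac{\Phi_{Si}}{A_S}.
\]
We choose units so that $A_1=\Phi_1=1$, and $P(t)$ is the survival probability of a particle started in state $1$.

The four ratios $A_{Si}/A_S$ and $\Phi_{Si}/\Phi_S$, $i=0,1$, form a random vector. These vectors are independent and identically distributed over $S$. We write $a_i$ and $w_i$ for the area and flux ratios at the top state, and $\theta_i=a_i/w_i$. Ensemble averages and probabilities are denoted $\av{\cdot}$ and $\Pr$. Throughout we assume:
\begin{itemize}
\item[(A1)] each pair $(a_i,w_i)$ has a bounded density with compact support in $(0,\infty)^2$;
\item[(A2)] $\av{a_0+a_1}<1$ and $\av{w_0+w_1}<1$;
\item[(A3)] $\av{\ln\theta_0+\ln\theta_1}>0$.
\end{itemize}
Thus the total area $V=\sum_S A_S$ and the total flux have finite mean, and rates decrease with depth on average. The constraints $\av{a_i}<\frac12$ and $w_i<a_i$ of \cite{CK} imply (A2) and (A3). Class and level ratios may have different densities and may be dependent.

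For a function of the whole tree, such as $V$ or $P$, we write $V_S$ or $P_S$ for the same function of the subtree with top $S$, in units where $S$ has unit area and flux. Let $\cF_n$ be the information in the areas and fluxes of generations $0,\dots,n$. The rescaled subtrees with $|S|=n$ are independent copies of the tree, independent of $\cF_n$. The letters $c,C$ denote positive deterministic constants that may change from line to line.

Define
\begin{gather*}
  m(s,p)=\Av{\sum_i (a_i\theta_i^{p-1})^s},\qquad
  \alpha=\sup\{r\ge1:\av{a_0^r+a_1^r}<1\}\in(1,\infty],\\
  f(p)=\min\{m(s,p):\ 0\le s\le1,\ sp\le\alpha\},
\end{gather*}
and
\begin{equation}\label{eq:Gamma}
  \gamma=\sup\{p\ge1: f(p)<1\},\qquad \beta=\gamma-1 .
\end{equation}
The function $f$ is continuous and $f(1)<1$. By (A3) and Jensen's inequality, $f(p)\ge2$ for large $p$. Hence $1<\gamma<\infty$ and $f(\gamma)=1$.

\begin{theorem}\label{thm:exp}
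For almost every realization, $-\ln P(t)/\ln t\to\gamma$ as $t\to\infty$.
\end{theorem}

The formula of \cite{CK} is \Eq{Gamma} without the constraint $sp\le\alpha$. This constraint accounts for rare subtrees in which a large area lies behind a small flux.

\subsection{Exact decomposition of the master equation}

Let $Q(t)=\int_t^\infty P(t')\,dt'$, and set
\[
  F(t)=\sum_i w_iP_{1i}(t/\theta_i),\qquad k(t)=P(t)+\int_0^tF(t')P(t-t')\,dt' .
\]
The identity below replaces the approximation $Q\approx\sum_S A_Se^{-t/\tau_S}$ of \cite{CK}.

\begin{lemma}\label{lem:exact}
The functions $Q$ and $P$ are completely monotone, and $Q(0)=V$. For every $n\ge0$ and $p>1$,
\begin{align}
  Q(t)&=\sum_S A_S\,k_S(t/\tau_S),\label{eq:Exact}\\
  Q(t)&\ge\sum_{|S|=n}A_SV_S\,e^{-t/(\tau_SV_S)},\label{eq:Lower}\\
  P(t)&\le C_pJ\,t^{-p},\qquad J=\sum_S(1+|S|)^{2p}A_S\tau_S^{p-1}V_S^p .\label{eq:Upper}
\end{align}
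\end{lemma}

\begin{proof}
The total flux is finite, so the jump chain is recurrent and reaches $\varnothing$ in finitely many jumps. Truncating the tree after $B$ generations amounts to deleting the time spent in deeper states. The truncated $P$ and $Q$ therefore increase to the true ones as $B\to\infty$, and it suffices to prove the general properties and bounds for finite trees.

Let $\varphi(S,t)$ be the survival probability starting from $S$. The generator is symmetric with respect to the weights $A_S$, and $\frac{d}{dt}\sum_S A_S\varphi(S,t)=-P(t)$. Hence $Q=\sum_S A_S\varphi(S,t)$ is the surviving area, and it is a positive combination of decaying exponentials. Since $Q(0)=V$ and $Q'(0)=-1$, Jensen's inequality gives $Q(t)\ge Ve^{-t/V}$.

Of the area initially in the subtree $1i$, an amount $a_iQ_{1i}(t/\theta_i)$ has not reached state $1$ by time $t$. First arrivals occur at the rate $w_iP_{1i}(t/\theta_i)$. By the Markov property,
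\[
  Q(t)=k(t)+\sum_i a_iQ_{1i}(t/\theta_i).
\]
Iterating $n$ times gives \Eq{Lower}. The remainder is at most $\sum_{|S|\ge n}A_S\to0$, which gives \Eq{Exact}.

For \Eq{Upper} we use a Hardy inequality, as is done for heat flow in domains \cite{vdB}. The mean exit time from $S$ is $h(S)=\sum_{R\preceq S}\tau_RV_R$, with $h(\varnothing)=0$. It satisfies $\Phi_S[h(S)-h(DS)]=A_SV_S$. Put $\psi=\varphi(\cdot,t/2)$, so that $Q(t)=\sum_S A_S\psi(S)^2$. Summation by parts gives
\[
  \sum_S A_S\frac{\psi(S)^2}{h(S)}
  =\sum_S\Phi_S[h(S)-h(DS)]\Big[\frac{\psi(S)^2}{h(S)}-\frac{\psi(DS)^2}{h(DS)}\Big]
  \le\sum_S\Phi_S[\psi(S)-\psi(DS)]^2=-Q'(t),
\]
where $\psi^2/h=0$ at $\varnothing$. Let $z=p-1$ and $I=\sum_S A_Sh(S)^z$. Since $\psi\le1$, H\"older's inequality shows that the left side is at least $Q^{1+1/z}I^{-1/z}$. Integrating, $Q(t)\le(z/t)^zI$. Finally, $h(S)\le2\max_{R\preceq S}(1+|R|)^2\tau_RV_R$, so $I\le2^zJ$, and $P(t)\le2Q(t/2)/t$.
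\end{proof}

\subsection{The survival exponent}

Let $\sigma\in(0,1]$ be the value of $s$ that attains $f(\gamma)$; it is unique by strict convexity. Define
\[
  x_i=a_i^\gamma w_i^{1-\gamma},\qquad
  H=-\Av{\sum_i x_i^\sigma\ln x_i},\qquad
  \nu=\Av{\sum_i x_i^\sigma\ln\theta_i}.
\]
Then $\av{\sum_i x_i^\sigma}=1$ and $H\ge0$. Moreover, $H=0$ unless $\sigma=1$ or $\sigma\gamma=\alpha$. For each state put
\[
  X_S=A_S\tau_S^\beta,\qquad \xi_S=\sigma\ln X_S,\qquad \eta_S=\ln\tau_S .
\]
Let $(\xi_n,\eta_n)$ be the planar random walk, with law $\sP$ and expectation $\sE$, whose steps satisfy $\sE\,U(\xi_1,\eta_1)=\av{\sum_i x_i^\sigma U(\sigma\ln x_i,\ln\theta_i)}$. The steps have mean $(-\sigma H,\nu)$, have a bounded density, and are bounded in each coordinate by some $b\ge1$. Induction on $n$ gives the usual ``many-to-one'' formula,
\begin{equation}\label{eq:Many}
  \Av{\sum_{|S|=n}e^{\xi_S}\,U\big((\xi_R,\eta_R)_{R\preceq S}\big)}=\sE\,U\big((\xi_j,\eta_j)_{j\le n}\big).
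\end{equation}
Jensen's inequality for the step distribution gives
\begin{equation}\label{eq:Drift}
  \beta\nu+(1-\sigma)H\ge-\ln\av{a_0+a_1}>0,\qquad
  \sigma\beta(\gamma\nu+H)>-\ln\av{a_0^{\sigma\gamma}+a_1^{\sigma\gamma}} .
\end{equation}
Thus $\nu>0$ if $(1-\sigma)H=0$, and $\nu+H/\gamma>0$ if $\sigma\gamma=\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
There are $p<\gamma$ arbitrarily close to $\gamma$, and $s\in(0,1]$, with $sp<\alpha$ and $m(s,p)<1$. By subadditivity and fact (F1) of \App{Facts},
\[
  \av{J^s}\le\av{V^{sp}}\sum_n(1+n)^{2ps}\,m(s,p)^n<\infty .
\]
So \Eq{Upper} gives $P(t)\le t^{-\gamma+o(1)}$ almost surely.

For the lower bound, fix a small $\epsilon>0$ and take $s<\sigma$ close to $\sigma$. Then $m(s,\gamma)>1$ and $\partial_sm(s,\gamma)<0$, so (F3) applies to the weights $x_i^s/m(s,\gamma)$. The total weight of generation $n$ therefore has a positive limit. Now use \Eq{Many} for these weights, together with Hoeffding's inequality. The states for which $(\ln X_S,\eta_S)/n$ differs from its mean by a fixed amount have exponentially small expected weight, so their weight tends to zero almost surely. As $s\to\sigma$, that mean tends to $(-H,\nu)$. Hence, for all large $n$, generation $n$ has at least $e^{n(\sigma H-\epsilon)}$ states with
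\begin{equation}\label{eq:Typical}
  X_S\ge e^{-n(H+\epsilon)},\qquad |\eta_S-n\nu|\le n\epsilon .
\end{equation}

Suppose first that $(1-\sigma)H=0$, and let $t_n=e^{n(\nu-\epsilon)}$. Summing \Eq{Lower} over these states, with $V_S\ge1$, gives $t_n^\beta Q(t_n)\ge e^{-1-C\epsilon n}$.

Otherwise $\sigma\gamma=\alpha$ and $H>0$. Let $z_n=e^{n(\sigma H-2\epsilon)/\alpha}$. By (F2), the conditional probability given $\cF_n$ that none of these states has $V_S\ge z_n$ is at most $\exp(-ce^{\epsilon n})$. So for all large $n$ one of them does. With $t_n=z_ne^{n(\nu-\epsilon)}$, its term in \Eq{Lower} and the bounds \Eq{Typical} give
\[
  t_n^\beta Q(t_n)\ge e^{-1-2\beta\epsilon n}X_Sz_n^\gamma\ge e^{-1-C\epsilon n}.
\]

In both cases \Eq{Drift} shows that $t_n$ grows geometrically, at a rate bounded below as $\epsilon\to0$. Since $Q$ is monotone, $Q(t)=t^{-\beta+o(1)}$. The inequality $P(t)\ge[Q(t)-Q(t^{1+\epsilon})]/t^{1+\epsilon}$ completes the proof.
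\end{proof}

\section{Fluctuations of the Exponent}\label{sec:Fluct}

We call $\sigma\gamma=\alpha$ the \emph{bottleneck} case. Every other ensemble falls in one of the following three phases.

\begin{theorem}\label{thm:fluct}
Suppose that $\sigma\gamma<\alpha$, and let $\gamma(t)$ be the local exponent \Eq{Local}.
\begin{itemize}
\item[(a)] \emph{Weak disorder: $\sigma=1$, $H>0$.} There are an $\epsilon>0$ and a random $\Lambda\in(0,\infty)$ such that, almost surely,
\[
  P(t)=\Lambda t^{-\gamma}\,[1+O(t^{-\epsilon})],\qquad \gamma(t)=\gamma+O(t^{-\epsilon}).
\]
\item[(b)] \emph{Critical disorder: $\sigma=1$, $H=0$.} In probability, $t^\gamma(\ln t)^{1/2}P(t)$ converges to a positive, finite random variable, and $\gamma(t)\to\gamma$.
\item[(c)] \emph{Frozen phase: $\sigma<1$.} Both $t^\gamma(\ln t)^{3/(2\sigma)}P(t)$ and its reciprocal are bounded in probability as $t\to\infty$. Almost surely,
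\begin{equation}\label{eq:Forever}
  \liminf_{t\to\infty}\gamma(t)<\gamma<\limsup_{t\to\infty}\gamma(t).
\end{equation}
Moreover, there is an $\epsilon>0$ such that, for all large $t$,
\begin{equation}\label{eq:Octave}
  \Pr\Big\{\max_{t\le t'\le2t}|\gamma(t')-\gamma|>\epsilon\Big\}\ge\epsilon .
\end{equation}
\end{itemize}
\end{theorem}

From now on $\sigma\gamma<\alpha$, so $(1-\sigma)H=0$ and $\nu>0$. We use the logarithmic time $u=\ln t$, and set $y(u)=t^\beta Q(t)$ and $g(u)=t^\beta k(t)$. Then \Eq{Exact} becomes
\begin{equation}\label{eq:Sum}
  y(u)=\sum_S X_S\,g_S(u-\eta_S).
\end{equation}
Each term is concentrated near the time scale of its own state:

\begin{lemma}\label{lem:g}
There are $\delta>0$, $s>\sigma$, and a function $\Gamma$ of the tree with $\av{\Gamma^s}<\infty$, such that $g(u)\le\Gamma e^{-\delta|u|}$.
\end{lemma}

\begin{proof}
The derivative of $m(\sigma\gamma/p,p)$ at $p=\gamma$ is $\sigma(\nu+H/\gamma)>0$. Choose $p\in(\max(1,\beta),\gamma)$ with $m(\sigma\gamma/p,p)<1$. If $\sigma<1$, require also $p>\sigma\gamma$. If $\sigma=1$, then $m(1,p)<1$ by convexity. In either case (F1) gives $\av{J^r}<\infty$ for some $r>\sigma\gamma/p$.

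Split the convolution in $k$ at $t/2$. Since $\int P=V$ and $\int F=V-1$, we obtain $k(t)\le V[P(t/2)+F(t/2)]$. Now $V\le J^{1/p}$ and $J_{1i}\le CJ$, so \Eq{Upper} gives
\[
  k(t)\le CJ^{1/p}\min(1,Jt^{-p})\le CJ^{(1+q)/p}\,t^{-q},\qquad 0\le q\le p .
\]
Take $q=\beta\pm\delta$ and $\Gamma=CJ^{(\gamma+\delta)/p}$, with $\delta$ and $s-\sigma$ small.
\end{proof}

\subsection{Weak and critical disorder}

Let $\sigma=1$, and write $\bar y=\av{y}$ and $\bar g=\av{g}$. By \Eq{Many} and \Eq{Sum}, $\bar y(u)=\sum_n\sE\,\bar g(u-\eta_n)$. We claim that for some $\epsilon>0$,
\begin{equation}\label{eq:Renewal}
  \bar y(u)=C_*\mathbf 1_{u>0}+O(e^{-\epsilon|u|}),\qquad C_*=\frac1\nu\int\bar g(u)\,du>0 .
\end{equation}
The terms $n=0,1$ are $O(e^{-\delta|u|})$. For small $\operatorname{Re}z>0$, the others have the two-sided Laplace transform $\hat g\phi^2/(1-\phi)$, where $\hat g$ is the transform of $\bar g$ and $\phi(z)=\sE e^{-z\eta_1}$. Because $\eta_1$ has a bounded density, $\phi^2$ is integrable on vertical lines, and $\phi\to0$ as $|\operatorname{Im}z|\to\infty$. In a thin strip $|\operatorname{Re}z|\le\epsilon$, the function $\hat g$ is bounded and analytic, and $1-\phi$ vanishes only at $z=0$, where its derivative is $\nu$. Inverting along the two edges of the strip gives \Eq{Renewal}.

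To compare $y$ with the martingale $W_n=\sum_{|S|=n}X_S$, define
\[
  M_n=\sum_{|S|<n}X_Sg_S(u-\eta_S)+\sum_{|S|=n}X_S\,\bar y(u-\eta_S).
\]
Let $n_\pm=\lfloor u/\nu\pm d\rfloor$, where $u^{2/3}\le d\le u/(2\nu)$. By \Eq{Many},
\begin{align*}
  \av{|y(u)-M_{n_+}|}&\le2\sum_{n\ge n_+}\sE\,\bar g(u-\eta_n),\\
  \av{|M_{n_-}-C_*W_{n_-}|}&\le\sum_{n<n_-}\sE\,\bar g(u-\eta_n)+\sE|\bar y(u-\eta_{n_-})-C_*| .
\end{align*}
Both are at most $Cue^{-cd^2/u}$, by Lemma~\ref{lem:g}, \Eq{Renewal}, and Hoeffding's inequality.

Between these generations, $M_{n+1}-M_n=\sum_{|S|=n}X_S\Delta_S(u-\eta_S)$, where
\[
  \Delta(v)=g(v)+\sum_i x_i\,\bar y(v-\ln\theta_i)-\bar y(v).
\]
This has mean zero, and its $s$th moment is bounded in $v$ for $s>1$ near $1$. Given $\cF_n$ the terms are independent, so the von Bahr-Esseen inequality \cite{vBE} gives
\begin{equation}\label{eq:vBE}
  \big\langle|M_{n+1}-M_n|^s\,\big|\,\cF_n\big\rangle\le C\sum_{|S|=n}X_S^s .
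\end{equation}
The same bound holds for $W_{n+1}-W_n$.

\begin{proof}[Proof of Theorem~\ref{thm:fluct}(a)]
Since $H>0$, we may assume $m(s,\gamma)<1$, so the mean of \Eq{vBE} is exponentially small in $n$. Taking $d=u/(2\nu)$ gives $\av{|y(u)-C_*W|}\le Ce^{-cu}$, where $W=\lim W_n>0$ by (F3). Place $\lceil e^{cj/4}\rceil$ equally spaced points in each interval $[j,j+1]$. By Markov's inequality and the Borel-Cantelli lemma, $|y-C_*W|\le e^{-cj/4}$ at all but finitely many of them. Since $Q$ is monotone,
\[
  Q(t)=C_*Wt^{-\beta}[1+O(t^{-c/4})].
\]
If a convex function equals a power of $t$ with relative error $O(t^{-\epsilon})$, then difference quotients with step $t^{1-\epsilon/2}$ determine its derivative with relative error $O(t^{-\epsilon/2})$. Applying this to $Q$ and then to $P$ proves (a), with $\Lambda=\beta C_*W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}(b)]
Take $d=u^{2/3}$ and $s<9/7$. Omit from $M_{n+1}-M_n$ all states along whose path $\xi$ exceeds $K$. By (F4), this changes nothing outside an event of probability $e^{-K}$. By \Eq{vBE} for the remaining states, \Eq{Many}, and \Eq{Ballot2}, each modified increment has mean modulus at most $C_Kn^{-3/(2s)}$. Their sum over $n_-\le n<n_+$ is thus $O(u^{2/3-3/(2s)})=o(u^{-1/2})$ in mean.

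Since $K$ is arbitrary, (F4) gives $\sqrt u\,y(u)\to C_*\sqrt\nu\,D$ in probability. Hence $t^\beta\sqrt{\ln t}\,Q(zt)\to C_*\sqrt\nu\,Dz^{-\beta}$ in probability for each $z>0$. Any sequence of times has a subsequence along which this holds almost surely for all rational $z$. Along it, the first two derivatives in $z$ converge as well, because $Q$ and $P$ are convex. This proves (b).
\end{proof}

\subsection{The frozen phase}

Now let $\sigma<1$, so that $H=0$. Put
\[
  \omega=u^{-3/(2\sigma)},\qquad N=\lfloor u/(8b)\rfloor .
\]
The next two lemmas are proved in \App{Frozen}. They say that the whole sum \Eq{Sum} is of order $\omega$, and that single states contribute this much. Here $D>0$ is the random variable in (F4).

\begin{lemma}\label{lem:upper}
Let $s>\sigma$ be sufficiently close to $\sigma$. For $K,\lambda>0$, large $u$, and any function $\Psi\ge0$ of the tree,
\[
  \Pr\Big\{\sum_S X_S\Psi_Se^{-\delta|u-\eta_S|}>\lambda\omega\Big\}\le C(1+K)e^{-K}+C_K\lambda^{-s}\av{\Psi^s}.
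\]
\end{lemma}

\begin{lemma}\label{lem:peak}
There are constants $c_1,C_1>0$ with the following property. Fix $\lambda>0$. For $|S|=N$, let $E_S$ be the event that
\[
  \sum_{R\succeq S}X_R\le C_1\lambda\omega,\quad\text{and some }R\succeq S\text{ has }X_R\ge\lambda\omega\text{ and }\eta_R\in[u,u+1].
\]
Then $\Pi\equiv\sum_{|S|=N}\Pr(E_S|\cF_N)\ge c_1\lambda^{-\sigma}D$ with probability tending to one as $u\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}(c)]
\emph{Step 1: the size of $P$.} Let $Y(u)=\sum_S X_S\Gamma_Se^{-\delta|u-\eta_S|}$, so that $y\le Y$. By Lemma~\ref{lem:upper}, $Y/\omega$ is bounded in probability. On $E_S$, \Eq{Lower} gives
\begin{equation}\label{eq:Bump}
  y(u)\ge\omega'\equiv e^{-\gamma}\lambda\omega .
\end{equation}
The events $E_S$ are independent given $\cF_N$, so
\[
  \Pr\{y(u)<\omega'\}\le\av{\exp(-c_1\lambda^{-\sigma}D)}+o(1).
\]
This is small for small $\lambda$, so $\omega/y$ is also bounded in probability. The claim about $P$ follows from
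\[
  \frac{Q(t)-Q(zt)}{zt}\le P(t)\le\frac{2Q(t/2)}{t}
\]
on taking $z$ large.

\emph{Step 2: peaks stand out from their surroundings.} Let $\cC$ be any event of positive probability. Let $r$ be independent of the tree and uniform on $[0,L]$, or on $[-L,0]$. We show that if $L$ is large enough, then
\begin{equation}\label{eq:Drop}
  \liminf_{u\to\infty}\Pr\big(\cC\cap\{y(u+r)\le\tfrac12y(u)\}\big)>0 .
\end{equation}
Let $B$ be the event that $Y(u)$ and $Y(u+r)$ are both at most $\omega'/8$. Choose $\lambda$, independently of $L$, so that $\limsup_{u}\Pr(B^c)\le\Pr(\cC)/4$.

For $|S|=N$, let $B_S$ be the event that no $E_{S'}$ with $S'\ne S$ occurs, and that the subtrees of these $S'$ together contribute at most $\omega'/8$ to $Y(u+r)$. By \Eq{Bump}, $B\subset B_S$. The events $E_S\cap B_S$ are disjoint, and $E_S$ and $B_S$ are independent given $\cF_N$. Their union $G=\bigcup_S(E_S\cap B_S)$ therefore satisfies
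\[
  \Pr(G|\cF_N)\ge\Pi\,\Pr(B|\cF_N).
\]
Outside an event of probability $\Pr(\cC)/2+o(1)$ we have $\Pr(B|\cF_N)\ge\frac12$. Also $D>0$, and $\Pr(\cC|\cF_N)\to\mathbf 1_\cC$ in mean. It follows that $\liminf\Pr(\cC\cap G)\ge c_2$, with $c_2>0$ independent of $L$.

On $E_S\cap B_S$, the terms of $Y(u+r)$ not controlled by $B_S$ fall in three groups.
\begin{itemize}
\item[(i)] States with $|R|<N$. These have $\eta_R\le u/8$, so their sum has $\sigma$th moment at most $CNe^{-\sigma\delta u/2}$. It is $o(\omega)$ in probability.
\item[(ii)] States with $\Gamma_R>M$. Apply Lemma~\ref{lem:upper} with $\Psi=\Gamma\mathbf 1_{\Gamma>M}$, choosing first $K$ and then $M$ large, independently of $L$. For large $u$, this group exceeds $\omega'/8$ with probability at most $c_2/4$.
\item[(iii)] The remaining $R\succeq S$. By the definition of $E_S$, their sum averaged over $r$ is at most $2MC_1\lambda\omega/(\delta L)$. The event $G$ is contained in the event that exactly one $E_S$ occurs, which does not involve $r$. So for large $L$, the probability that $G$ occurs and this group exceeds $\omega'/8$ is at most $c_2/4$.
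\end{itemize}
Thus, with probability at least $c_2/2-o(1)$, the event $\cC$ occurs and $y(u+r)\le\omega'/2\le y(u)/2$. This is \Eq{Drop}.

\emph{Step 3: the local exponent.} Note that $Q(zt)=z\int_t^\infty P(zt')\,dt'$. On the event $\{\limsup\gamma(t)\le\gamma\}$, this gives $\liminf_u y(u+r)/y(u)\ge1$ for every $r\ge0$. On the event $\{\liminf\gamma(t)\ge\gamma\}$, it gives the same for every $r\le0$. By \Eq{Drop} both events have probability zero, which proves \Eq{Forever}.

If \Eq{Octave} fails for every $\epsilon$, then the maximum in it tends to zero in probability along some sequence $t_j\to\infty$. The completely monotone functions $q_j(z)=Q(zt_j)/Q(t_j)$ are analytic for $\operatorname{Re}z>0$, with $|q_j(z)|\le q_j(\operatorname{Re}z)$. By Step 1, $z^\beta q_j(z)$ is bounded in probability as $j\to\infty$, with limiting bounds that do not depend on $z>0$. By the theorems of Montel and Prokhorov, a subsequence converges in law, locally uniformly, to an analytic $q$ with $q(1)=1$ and $q(+\infty)=0$.

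On $[1,2]$ the limit satisfies $zq''+\gamma q'=0$, so $q(z)=z^{-\beta}$ everywhere. Hence $y(u+r)/y(u)\to1$ in probability along this subsequence, for every $r$. This contradicts \Eq{Drop}.
\end{proof}

\section{Results and discussion}\label{sec:Discussion}

We have found the survival exponent of the random Markov tree exactly, and have shown that its fluctuations undergo a transition. In the most natural cases the phase can be read off from two averages. Suppose that areas never increase down the tree ($a_i\le1$), or that fluxes never do ($w_i\le1$). Let $\gamma_0>1$ and $H_0$ be defined by
\begin{equation}\label{eq:Criterion}
  \Av{\sum_i a_i^{\gamma_0}w_i^{1-\gamma_0}}=1,\qquad
  H_0=-\Av{\sum_i a_i^{\gamma_0}w_i^{1-\gamma_0}\ln\big(a_i^{\gamma_0}w_i^{1-\gamma_0}\big)}.
\end{equation}
\emph{The disorder is weak, critical, or frozen according as $H_0$ is positive, zero, or negative. In the first two cases $\gamma=\gamma_0$, and in the last $\gamma>\gamma_0$.}

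Indeed, either $\alpha=\infty$ or $\av{\sum_ia_i^{sp}}<m(s,p)$ for $s>0$ and $p>1$. So there is no bottleneck, $\gamma_0<\alpha$, and $\gamma\ge\gamma_0$. If $H_0<0$, then $f(\gamma_0)<1$, so $\gamma>\gamma_0$ and $\sigma<1$. If $H_0\ge0$, then $f(\gamma_0)=1$ is attained at $s=1$. The set $\{f<1\}$ is an interval, because $m$ is convex in $(s,sp)$, and so $\gamma=\gamma_0$.

The value of $\gamma$ alone says nothing about the phase. Fix any $\gamma>1$, for example $1.57$. Take $\ln x_i$ uniform on an interval of length $L$, take $\theta_i$ independent and uniform on $[\Theta,2\Theta]$, and put $a_i=x_i\theta_i^{1-\gamma}$ and $w_i=x_i\theta_i^{-\gamma}$. The function
\[
  \mathcal H(L)=\ln\frac{2e(1-e^{-L})}{L}-\frac{L}{e^L-1}
\]
decreases from $\ln2$ and vanishes at $L_*\approx5.26$. Set $\sigma=\min(1,L_*/L)$, and position the interval so that $2\av{x_i^\sigma}=1$. Direct integration gives $\sigma H=\mathcal H(\sigma L)$. For large $\Theta$ we have $a_i,w_i<\frac12$ and $\theta_i>1$, so (A1)--(A3) hold and \Eq{Gamma} returns the prescribed exponent. This ensemble is weak for $L<L_*$, critical at $L_*$, and frozen for $L>L_*$.

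The bottleneck constraint cannot be dropped. Choose densities with $a_i\ge\frac18$, $\Pr\{a_i\ge2\}=\frac1{64}$, $\av{a_i}\le\frac14$, and $1<\theta_i<1.01$. These satisfy the hypotheses of \cite{CK}. Since $m(1,p)\le\frac12(1.01)^{p-1}$, the unconstrained formula gives an exponent larger than $70$. However, $\alpha\le5$, and $m(s,p)<1$ requires $s>\frac13$. The true exponent is therefore at most $15$.

In all three phases of Theorem~\ref{thm:fluct}, $\ln P(t)$ differs from a deterministic function by an amount that is bounded in probability. A bounded spread between realizations, like that seen for maps in \cite{CK}, is thus compatible with the nondecaying fluctuations of the slope seen in \cite{CA}.

These results concern the Markov model; they do not show that it describes any particular map. We have not evaluated \Eq{Criterion} for the H\'enon data of \cite{AFM}, and in the bottleneck case we have found only the exponent. Provided that those data have no bottleneck, two averages over the measured densities will decide whether the fluctuations of that tree persist.

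\appendix

\section{Branching and Random Walk Estimates}\label{app:Facts}

We use the following published results, stated for bounded weights. In (F1) and (F3), $(\pi_0,\pi_1)$ are positive, bounded functions of the ratios at a state, and $\pi(S)$ is their product along the path to $S$.

\begin{itemize}
\item[(F1)] \cite{JOC} Let $\Psi\ge0$ be a function of the tree with $\av{\Psi^r}<\infty$. Suppose that $\av{\sum_i\pi_i^r}<1$ and, if $r>1$, that $\av{\sum_i\pi_i}<1$. Then the $r$th moment of $\sum_{|S|=n}\pi(S)\Psi_S$ decays exponentially in $n$. In particular, $\av{V^r}<\infty$ for $0<r<\alpha$.

\item[(F2)] \cite{JOC} If $\alpha<\infty$, then as $z\to\infty$ the solution of $V=1+\sum_ia_iV_{1i}$ obeys
\[
  z^{\alpha}\Pr\{V>z\}\to\frac{\av{V^\alpha-\sum_i(a_iV_{1i})^\alpha}}{\alpha\av{\sum_ia_i^\alpha\ln a_i}}\in(0,\infty).
\]

\item[(F3)] \cite{KPB} If $\av{\sum_i\pi_i}=1$ and $\av{\sum_i\pi_i\ln\pi_i}<0$, then $\sum_{|S|=n}\pi(S)$ has a positive, finite limit almost surely.

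\item[(F4)] The martingale $W_n=\sum_{|S|=n}e^{\xi_S}$ has mean one, so $\Pr\{\sup_S\xi_S>K\}\le e^{-K}$. If $H=0$, then $\sqrt n\,W_n$ converges in probability to a random $D\in(0,\infty)$ \cite{AS}. For an interval $I\subset(0,\infty)$, the fraction of $W_n$ carried by states with $-\xi_S/\sqrt n\in I$ converges in probability to the mass of $I$ under a Rayleigh law \cite{Madaule}.

\item[(F5)] \cite{AS,Walks} If $H=0$, then for $j\ge0$ and $\rho>0$,
\begin{align}
  \sP\{\max_{l\le n}\xi_l\le j\}&\le C(1+j)(1+n)^{-1/2},\label{eq:Ballot1}\\
  \sE\big[e^{\rho(\xi_n-j)};\ \max_{l\le n}\xi_l\le j\big]&\le C_\rho(1+j)(1+n)^{-3/2}.\label{eq:Ballot2}
\end{align}
The same holds for $-\xi$. The walk stays nonnegative for $n$ steps with probability at least $cn^{-1/2}$. Conditioned on this, $\xi_n/\sqrt n$ tends to a Rayleigh law.
\end{itemize}

We also need a bound at a fixed time scale, rather than at a fixed generation.

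\begin{lemma}\label{lem:box}
Let $H=0$, let $\mathcal B=[\ell,\ell+1]\times[v,v+1]$, and let $N'$ be an integer with $0\le N'\le|v|/(3b)$. For $j,j'\ge0$,
\[
  \sum_n\sP\Big\{(\xi_n,\eta_n)\in\mathcal B,\ \max_{l\le N'}\xi_l\le j,\ \max_{n-N'\le l\le n}\xi_l\le\xi_n+j'\Big\}
  \le\frac{C(1+j)(1+j')}{(1+N')\sqrt{1+|v|}} .
\]
\end{lemma}

\begin{proof}
By the local limit theorem for bounded densities, the density of $n$ steps is at most $C/n$. If the walk ends in $\mathcal B$, then the increment of $\eta$ over one half of the path differs from its mean by at least $(|v-n\nu|-1)/2$. Use Hoeffding's inequality on that half and the density bound on the other. This gives
\[
  \sP\{(\xi_n,\eta_n)\in\mathcal B\}\le\frac{C}{1+n}\,e^{-c(v-n\nu)^2/(1+n)} .
\]
Summing over $n$ proves the case $N'=0$.

For $N'\ge1$, only $n\ge2N'$ contributes. The two barrier conditions involve the first and the last $N'$ steps, which are independent. Apply \Eq{Ballot1} to each block, reading the last one backward. Given both blocks, the middle steps must sum to a point of a unit square at a height $v'$ with $|v'|\ge|v|/3$. The case $N'=0$ bounds the sum over their number.
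\end{proof}

\section{Dominant States in the Frozen Phase}\label{app:Frozen}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Write $s=\sigma(1+\rho)<1$ with $0<\rho<\frac14$. Call $R$ a \emph{record} if $|R|\ge N$ and $\xi_R\ge\xi_{R'}$ for all $R'\preceq R$ with $|R'|\ge N$. Call $S$ \emph{regular} if $\xi\le K$ along its path, and every record $R\preceq S$ with $\eta_R\ge u/2$ obeys
\begin{equation}\label{eq:Barrier}
  \xi_R\le K-\tfrac32\ln u+2\ln(1+|\eta_R-u|).
\end{equation}
We use the same words for times of the random walk. A record with $\eta\ge u/2$ has generation at least $4N$. So for $v\ge u/2$, Lemma~\ref{lem:box} with $N'=N$, $j=K$, and $j'=0$ gives
\begin{equation}\label{eq:Records}
  \sum_n\sP\{n\text{ is a record},\ \max_{l\le n}\xi_l\le K,\ (\xi_n,\eta_n)\in\mathcal B\}\le C(1+K)u^{-3/2}.
\end{equation}
By \Eq{Many}, the mean number of such states in $\mathcal B$ is at most $e^{-\ell}$ times this. Sum over the squares that meet the region above the curve \Eq{Barrier}, and use (F4). We find that all states are regular, except with probability at most $C(1+K)e^{-K}$.

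Regularity of $S$ depends only on its path, which is independent of $\Psi_S$. By subadditivity and \Eq{Many}, the $s$th moment of the sum over regular states is at most $\av{\Psi^s}T$, where
\[
  T=\sum_n\sE\big[e^{\rho\xi_n-s\delta|u-\eta_n|};\ n\text{ regular}\big].
\]
By Markov's inequality it suffices to show that $T\le C_K\omega^s=C_Ku^{-3(1+\rho)/2}$.

The terms with $n<N$ are exponentially small in $u$. For $n\ge N$, split the path at its last record. Their sum is then at most
\[
  \sum_{n\ge N}\sE\big[e^{\rho\xi_n}\,\mathcal G(u-\eta_n);\ n\text{ is a regular record}\big],\qquad
  \mathcal G(v)=\sum_n\sE\big[e^{\rho\xi_n-s\delta|v-\eta_n|};\ \max_{l\le n}\xi_l\le0\big].
\]
Apply Lemma~\ref{lem:box} to each square $[-j',1-j']\times[v',v'+1]$, with $j=0$ and $N'=\lfloor|v'|/(3b)\rfloor$. Summing gives $\mathcal G(v)\le C(1+|v|)^{-3/2}$.

By \Eq{Ballot2}, records with $\eta_n<u/2$ contribute at most
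\[
  C_Ku^{-3/2}\sum_{n\ge N}n^{-3/2}\le C_Ku^{-2}.
\]
By \Eq{Barrier} and \Eq{Records}, the other records contribute at most
\[
  C_Ku^{-3/2}\,u^{-3\rho/2}\sum_{v\in\mathbb Z}(1+|v-u|)^{2\rho-3/2}.
\]
Since $\rho<\frac14$, both are at most $C_K\omega^s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peak}]
Let $\ell=\sigma\ln(\lambda\omega)=-\frac32\ln u+O(1)$. Let $I=[\kappa\sqrt u,(\kappa+1)\sqrt u]$, where $\kappa$ is a large constant. Condition on $\cF_N$, and take $S$ with $|S|=N$ and $-\xi_S\in I$. Call $R\succeq S$ a \emph{peak} if
\[
  (\xi_R,\eta_R)\in[\ell,\ell+1]\times[u,u+1],\qquad
  \sum_{S\preceq R'\preceq R}e^{(\xi_{R'}-\xi_R)/2}\le C_0 .
\]
The constants below do not depend on $\lambda$, once $u$ is large.

\emph{The mean number of peaks.} Start the random walk at $(\xi_S,\eta_S)$. We show that
\begin{equation}\label{eq:Peaks}
  \sum_n\sP\{\text{step }n+N\text{ is a peak}\}\ge c/u .
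\end{equation}
Read backward, the last $N$ steps form a copy $(\xi',\eta')$ of the walk. By (F5), with probability at least $c_\kappa u^{-1/2}$ the walk $\xi'$ stays nonnegative and ends in $I$. By \Eq{Ballot1}, \Eq{Ballot2}, and the Markov property,
\[
  \sE\Big[\sum_{j\le N}e^{-\xi'_j/2};\ \min_{j\le N}\xi'_j\ge0\Big]\le C\sum_{j\le N}(1+j)^{-3/2}(1+N-j)^{-1/2}\le Cu^{-1/2}.
\]
So if $C_0=C_0(\kappa)$ is large, we may also require $\sum_{j\le N}e^{-\xi'_j/2}\le C_0-1$, and still have probability at least $c_\kappa u^{-1/2}/2$.

Fix such a final block. The first $n$ steps must lead to a given unit square. Its displacement from the starting point is at most $2\sqrt u$ in $\xi$, and is some $v\in[3u/4,5u/4]$ in $\eta$. For each $n$ with $|n-v/\nu|\le\sqrt u$, the local limit theorem shows that the square is reached with probability at least $c_3/u$, where $c_3$ does not depend on $\kappa$.

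Both ends of such a path have $\xi\le-\kappa\sqrt u$. To rise above $-\sqrt u$, it must move by $(\kappa-1)\sqrt u$ in its first half or in its reversed second half. Use Kolmogorov's inequality on that half and the density bound on the other. These paths then have probability at most $C(\kappa-1)^{-2}/u$. Fix $\kappa$ so that this is below $c_3/(2u)$.

On the remaining paths, the first $n$ steps add at most $(n+1)e^{-(\sqrt u+\ell)/2}\le1$ to the sum that defines a peak. There are at least $\sqrt u$ admissible values of $n$, so \Eq{Peaks} follows. By \Eq{Many}, the mean number of peaks is at least
\begin{equation}\label{eq:MeanPeaks}
  c\,e^{\xi_S-\ell}/u=c\lambda^{-\sigma}\sqrt u\,e^{\xi_S}.
\end{equation}

\emph{The weight around a peak.} Let $Z=\sum_RX_R$, summed over the whole tree. By (F4), Markov's inequality, \Eq{Many}, and \Eq{Ballot2} with $\rho=1/\sigma-1$,
\[
  \Pr\{Z>e^{K/\sigma}\}\le e^{-K}+e^{-K/\sigma}\sum_n\sE\big[e^{\rho\xi_n};\ \max_{l\le n}\xi_l\le K\big]\le C(1+K)e^{-K}.
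\]
Hence $\av{Z^{\sigma/2}}<\infty$.

Now condition on the ratio vectors at the strict ancestors of $R$; these determine whether $R$ is a peak. The rescaled subtree of $R$, and those hanging off its path, remain copies of the whole tree. So if $R$ is a peak, subadditivity bounds the conditional mean of $(\sum_{R'\succeq S}X_{R'})^{\sigma/2}$ by
\[
  C\av{Z^{\sigma/2}}\sum_{S\preceq R'\preceq R}e^{\xi_{R'}/2}\le C(\lambda\omega)^{\sigma/2}.
\]
For large $C_1$, the event $\{\sum_{R'\succeq S}X_{R'}\le C_1\lambda\omega\}$ therefore has conditional probability at least $\frac12$. It thus carries at least half of the mean number of peaks. On this event there are at most $C_1$ peaks, since each has $X_R\ge\lambda\omega$. With \Eq{MeanPeaks}, this gives
\[
  \Pr(E_S|\cF_N)\ge\frac{c}{2C_1}\,\lambda^{-\sigma}\sqrt u\,e^{\xi_S}.
\]
Summing over the states with $-\xi_S\in I$ and applying (F4) completes the proof.
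\end{proof}

\end{document}
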